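# Indistinguishable photons from the red-shifted emission of a single molecule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecular sources of indistinguishable photons are built around the zero-phonon line, and their red-shifted fluorescence is treated as a loss. In this article, we determine how far this approach can go in the presence of dephasing and show how to go further. We first derive a limit on the product of efficiency $\beta$ and indistinguishability $I$ for a two-level emitter with Markovian dephasing in any linear photonic structure, static or time-dependent. The limit depends only on the ratio of the linewidth $\Gamma$ to the coupling strength $g$, equals $1/2$ for $\Gamma\ge 8g$, and is sharp when the linewidth is due to dephasing alone. We then show that a single static cavity can exceed it if the cavity is tuned to a vibronic line, because vibrational relaxation prevents reabsorption of the photon. An exact solution of this scheme shows that $\beta I$ can approach unity at any fixed $\Gamma/g$. For parameters modeled on dibenzoterrylene and $\Gamma\approx 8g$, we obtain $\beta I\ge0.89$ with a lossless cavity and $\beta I\ge0.62$ with an intrinsic quality factor of $10^7$. We close with the demands on the cavity, which lie beyond present molecular devices.

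## I. A brief history of indistinguishable photons from dephased emitters

Two-photon interference with light from a single molecule was first observed in 2005 [1] and was extended to independent molecules five years later [2]. These experiments, like their successors, used the 0-0 zero-phonon line (00ZPL) at liquid-helium temperature. As reviewed by Shkarin and Götzinger [3], the 00ZPL carries about a third of the emission, and a microcavity can raise this share to 95% [4]. The review estimates that such a cavity would keep a molecule near its lifetime limit up to about 10 K. Since then, a cryogenic antenna has reached 97% collection efficiency with 91% indistinguishability of the filtered 00ZPL [5], and monolithic 00ZPL cavities have been designed [6].

At higher temperatures, dephasing outruns the Purcell effect. Building on the work of Auffèves *et al.* [7], Grange *et al.* showed that a narrow cavity can still funnel a broad line into indistinguishable photons [8]. They predicted, e.g., $I=0.81$ at $\beta=3.5\%$, and identified reabsorption of the cavity photon as a limiting process. Cascaded cavities [9,10] and, most recently, nested plasmonic and dielectric resonators [11] relax the required quality factor, with efficiencies of about 2% or less in Ref. [11]. Strongly coupled hybrid cavities [12] and dynamical switching [13,14] have also been proposed. Each of these studies analyzes a particular architecture. To our knowledge, the best performance over all architectures has not been determined.

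A separate line of work concerns cavities detuned from the zero-phonon line. Phonon-assisted emission can feed such a cavity efficiently [15], and Chassagneux *et al.* related the efficiency to the unequal emission and absorption spectra of the emitter [16]. The use of a quickly emptied lower level to avoid reabsorption is, of course, the principle of the dye laser. We show that this principle also yields indistinguishable photons, with a performance that no linear structure can obtain from a strongly dephased two-level transition.

The article proceeds as follows. We first define the emitter model and the figures of merit. Next, we derive the limit for the 00ZPL. We then solve the vibronic scheme and compare the two for molecular parameters. The last section discusses assumptions and open problems.

## II. Molecular emitter model

### A. Levels and rates

We consider the electronic excited state $|e\rangle$, the ground state $|g\rangle$, and one vibrational level $|v\rangle$ of the ground state with frequency $\omega_v$. The molecule starts in $|e\rangle$ with the field in vacuum, and it is not excited again.

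The excited state decays at a rate $\gamma>0$ into channels other than the photonic structure. Pure dephasing is described by the Lindblad operator $\sqrt{\gamma^*}|e\rangle\langle e|$, as in Refs. [8,17], so the full 00ZPL linewidth is

$$\Gamma=\gamma+\gamma^*.$$

The vibration relaxes from $|v\rangle$ to $|g\rangle$ at a rate $d$. It is thermally excited at a rate $u=fd$, where $f=e^{-\hbar\omega_v/k_BT}$.

For a given vacuum field, let $g$ be the coupling strength of the 00ZPL. The vibronic transition $|e\rangle\to|v\rangle$ then has the coupling $g_v=\sqrt S\,g$, where $S$ is the Huang-Rhys factor of the mode. All our comparisons include this penalty.

### B. Figures of merit

At most one photon is produced, so the collected light is described by an unnormalized one-photon density operator $\varrho$. We use

$$\beta=\mathrm{tr}\,\varrho,\qquad I=\frac{\mathrm{tr}\,\varrho^2}{\beta^2},\qquad \mathcal F=\langle\phi|\varrho|\phi\rangle. \tag{1}$$

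Here $\beta$ is the efficiency, and $I$ is the Hong-Ou-Mandel visibility of two copies of the source. The single-mode efficiency $\mathcal F$ is the probability of delivering a photon in a prescribed wave packet $\phi$. In terms of the largest eigenvalue $\|\varrho\|$,

$$\mathcal F\le\|\varrho\|,\qquad \beta I\le\|\varrho\|,\qquad I\ge(\mathcal F/\beta)^2. \tag{2}$$

## III. Photon collection from the zero-phonon line

### A. Photonic environment

We allow any linear structure that conserves photon number once its loss channels are counted as modes. It may contain any number of resonators, waveguides, filters, gates and frequency shifters. Its parameters and the emitter frequency may follow any prescribed time dependence.

The only constraint is on the total coupling: the couplings $g_j(t)$ of the 00ZPL to the modes satisfy $\sum_j|g_j(t)|^2\le g^2$. For cascaded cavities, $g$ is the coupling to the first cavity. For the nested design of Ref. [11], $g^2$ is the sum of the two squared emitter couplings. A broadband channel must either be included in this sum or be counted as loss in $\gamma$.

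The relevant states are $|e\rangle$ with no photon and $|g\rangle$ with one photon in any mode. We move to the interaction picture with respect to the photonic Hamiltonian and the emitter frequency. With $P=|e\rangle\langle e|$, the master equation becomes

$$\dot\rho=-i[H,\rho]-\frac\Gamma2\{P,\rho\}+\gamma^*P\rho P,\qquad H=|e\rangle\langle c(t)|+|c(t)\rangle\langle e|. \tag{3}$$

The whole design is now contained in the one-photon vector $c(t)$, which is piecewise continuous and obeys $\|c(t)\|\le g$.

### B. Universal limit

Our first result is that **every such structure obeys**

$$\mathcal F,\ \beta I\ \le\ \|\varrho\|\ \le\ B=
\begin{cases}
\dfrac12\left[1+\exp\left(-\dfrac{\pi\Gamma}{\sqrt{64g^2-\Gamma^2}}\right)\right], & \Gamma<8g,\\[3mm]
\dfrac12, & \Gamma\ge8g.
\end{cases} \tag{4}$$

For weak dephasing, $B\approx1-\pi\Gamma/(16g)$. Reaching $\beta I=0.99$ therefore requires $g>19\,\Gamma$, however the structure is designed.

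The value $1/2$ has a simple origin. A strongly dephased transition absorbs and emits at equal rates, so it can at best share its excitation equally with any one mode. The task of the derivation is to show that additional modes and time-dependent control give no advantage.

### C. Derivation

We use time reversal, as in the theory of photon storage [18], and follow the eigenvalues and eigenvectors of a density operator separately, as in dissipative quantum control [19]. This reduces the many-mode problem to the geometry of a damped spin in a bounded field [20].

*Removing the loss.* Expand the solution of Eq. (3) in a Dyson series in the last term. Each order is a positive operator multiplied by a power of $\gamma^*$. Replacing this prefactor $\gamma^*$ by $\Gamma$ can thus only increase $\rho$ in the operator sense. It suffices to treat

$$\dot\rho=-i[H,\rho]+\mathcal D\rho,\qquad \mathcal D\rho=-\frac\Gamma2\{P,\rho\}+\Gamma P\rho P. \tag{5}$$

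This evolution is positive and preserves both the trace and the identity.

*Reversing time.* Fix a final time $t_f$ and a normalized one-photon state $\phi$. Since $\mathcal D$ is self-adjoint,

$$\langle\phi|\rho(t_f)|\phi\rangle=\langle e|X(t_f)|e\rangle,$$

where $X$ solves Eq. (5) with $c(t)$ replaced by $-c(t_f-t)$ and with $X(0)=|\phi\rangle\langle\phi|$. We must therefore show that $p=\langle e|X|e\rangle$ cannot exceed $B$.

Let $\lambda$ be the largest eigenvalue of $X$. It cannot increase, because the evolution is positive and preserves the identity. If $\lambda(t_f)\le1/2$, then $p\le1/2\le B$ and we are done. Otherwise $\lambda>1/2$ throughout. Since $\mathrm{tr}X=1$, this eigenvalue is then simple and isolated, and it and its eigenvector $\psi$ are piecewise differentiable.

Complete $\psi$ to an eigenbasis with vectors $\psi_j$ and eigenvalues $\lambda_j$, and define

$$q=|\langle e|\psi\rangle|^2=\sin^2\frac\theta2,\qquad q_j=|\langle e|\psi_j\rangle|^2,\qquad \Delta_j=\lambda-\lambda_j,\qquad \ell=2\lambda-1,$$

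with $0\le\theta\le\pi$. Initially $\ell=1$ and $\theta=0$. We have $\Delta_j\ge\ell$, $\sum_jq_j=1-q$, and

$$\lambda-p=\sum_jq_j\Delta_j\ge\ell(1-q),\qquad\text{i.e.,}\qquad p\le\frac{1-\ell\cos\theta}{2}. \tag{6}$$

*Motion of the eigenvalue.* The Hamiltonian does not change $\lambda$. Hence $\dot\lambda=\langle\psi|\mathcal DX|\psi\rangle=-\Gamma q(\lambda-p)$, and Eq. (6) gives

$$\dot\ell\le-\frac\Gamma2\,\ell\sin^2\theta. \tag{7}$$

*Motion of the eigenvector.* Up to a phase, $\dot\psi=\sum_j\psi_j\langle\psi_j|\dot X|\psi\rangle/\Delta_j$. The Hamiltonian part is $-iH\psi$, again up to a phase. It contributes at most $2g\sqrt{q(1-q)}=g\sin\theta$ to $\dot q$.

For the dissipative part, we use

$$\langle\psi_j|\mathcal DX|\psi\rangle=\Gamma\left[\frac{\Delta_j}2-(\lambda-p)\right]\langle\psi_j|e\rangle\langle e|\psi\rangle.$$

Its contribution to $\dot q$ is

$$\Gamma q\left[(1-q)-2\Big(\sum_jq_j\Delta_j\Big)\Big(\sum_j\frac{q_j}{\Delta_j}\Big)\right]\le-\Gamma q(1-q)(1-2q).$$

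The last step is the Cauchy-Schwarz inequality, by which the product of the two sums is at least $(1-q)^2$. Adding both contributions,

$$\dot q\le\frac12V(\theta)\sin\theta,\qquad V(\theta)=2g-\frac\Gamma2\sin\theta\cos\theta. \tag{8}$$

*Integration.* Suppose first that $\Gamma<8g$, so that $V>0$. Define

$$\Phi(\theta)=\int_0^\theta\frac{\Gamma\sin^2\vartheta}{2V(\vartheta)}\,d\vartheta.$$

As a function of $q$, it has the derivative $\Gamma\sin\theta/V$, which is continuous and non-negative on $[0,1]$. Equations (7) and (8) then show that $\ln\ell+\Phi$ never increases. Thus $\ell\le e^{-\Phi(\theta)}$.

If $\cos\theta\ge0$, Eq. (6) gives $p\le1/2$. Otherwise it gives $p\le(1-e^{-\Phi}\cos\theta)/2$. This expression is largest at $\theta=\pi$, since

$$\frac{d}{d\theta}\left(-e^{-\Phi}\cos\theta\right)=\frac{2g\,e^{-\Phi}\sin\theta}{V}\ge0.$$

Finally,

$$\Phi(\pi)=\frac\Gamma4\int_0^\pi\frac{1-\cos2\vartheta}{2g-(\Gamma/4)\sin2\vartheta}\,d\vartheta=\frac{\pi\Gamma}{\sqrt{64g^2-\Gamma^2}},$$

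where the $\cos2\vartheta$ term is a total derivative that integrates to zero. This proves $p\le B$ for $\Gamma<8g$.

For $\Gamma\ge8g$, the structure also satisfies the coupling constraint with any $g'>\Gamma/8$. Letting $g'\to\Gamma/8$ gives $p\le1/2$. Since $t_f$ and $\phi$ were arbitrary, Eq. (4) follows.

### D. Reaching the limit

In the limit $\gamma\to0$, the bound cannot be improved. Couple the molecule resonantly to one lossless mode. The difference $z$ between the photon and emitter populations obeys

$$\ddot z+\frac\Gamma2\dot z+4g^2z=0,\qquad z(0)=-1,\quad \dot z(0)=0.$$

For $\Gamma<8g$, the photon population $(1+z)/2$ equals $B$ at $t=4\pi/\sqrt{64g^2-\Gamma^2}$. For $\Gamma\ge8g$, it tends to $1/2$ at long times.

Now switch off the coupling and release the mode, in the spirit of Refs. [13,14]. The photon occupies a single wave packet, so $I=1$ and $\beta=B$, the latter as a limit when $\Gamma\ge8g$. One switched cavity is therefore optimal among all the structures of Sec. III A.

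A static cavity does considerably worse. For incoherent coupling to a narrow cavity of linewidth $\kappa$, with exchange rate $R_0=4g^2/(\Gamma+\kappa)$, the expressions of Ref. [8] give

$$\beta I=\frac{\kappa R_0}{(\kappa+R_0)(\gamma+\kappa+2R_0)}\le3-2\sqrt2\approx0.17. \tag{9}$$

## IV. Photon collection from a vibronic line

### A. Irreversible cavity loading

Equation (4) relies on the molecule remaining able to absorb the photon that it has emitted. This is no longer the case if the cavity is tuned to $|e\rangle\to|v\rangle$. Emission leaves the molecule in $|v\rangle$, which relaxes to $|g\rangle$ within picoseconds. The photon is then too far to the red to be reabsorbed.

A single photon stored in one mode carries no record of the emitter's phase. If the cavity is loaded much faster than it decays, the outgoing wave packet is set by the cavity alone. On the 00ZPL, fast loading implies equally fast reabsorption. On a vibronic line, the two rates differ by the Boltzmann factor $f$.

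We describe this scheme by the resonant Hamiltonian

$$H=g_v\left(|e\rangle\langle v|\,a+a^\dagger|v\rangle\langle e|\right)$$

and the Lindblad operators $\sqrt\gamma|g\rangle\langle e|$, $\sqrt{\gamma^*}|e\rangle\langle e|$, $\sqrt d\,|g\rangle\langle v|$, $\sqrt u\,|v\rangle\langle g|$ and $\sqrt\kappa\,a$. The cavity linewidth $\kappa$ includes an intrinsic loss $\kappa_i$, so the collected fraction is $\xi=1-\kappa_i/\kappa$.

### B. Efficiency and indistinguishability

We abbreviate

$$\Lambda=\Gamma+d+\kappa,\qquad w=d+u,\qquad h=\frac{2g_v^2}{w+\kappa},$$

and introduce the functions

$$\hat J(s)=\left\{1+(s+\gamma)\left[\frac{\Lambda+2s}{4g_v^2}+\frac{s+\kappa+u}{(s+\kappa)(s+\kappa+w)}\right]\right\}^{-1}, \tag{10}$$

$$\hat Y(s)=\frac{\hat J(s)}{s+\kappa}\;\frac{\Lambda+s+\kappa+hd/(s+\kappa+w)}{\Lambda+h(1+u/\kappa)}. \tag{11}$$

Our second result is that, **for the wave packet $\phi(t)=\sqrt\kappa\,e^{-\kappa t/2}$ and all parameter values,**

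$$\beta=\xi\hat J(0),\qquad \mathcal F=2\xi\kappa\,\hat Y(\kappa), \tag{12}$$

**and, for every $k>\kappa$,**

$$I\ge4\kappa^2k(k+\kappa)\left[\frac{\hat Y(\kappa)-\hat Y(k)}{(k-\kappa)\,\hat J(0)}\right]^2. \tag{13}$$

No adiabatic elimination is involved. A good choice for the free parameter $k$ is the cavity-enhanced decay rate of the molecule.

### C. Derivation

*Populations.* Let $p$, $n$ and $m$ be the populations of $|e,0\rangle$, $|v,1\rangle$ and $|g,1\rangle$, where the second label is the photon number. Write the coherence as $\langle v,1|\rho|e,0\rangle=-iJ/(2g_v)$, and let $N=n+m$. The master equation closes on these variables:

$$\begin{aligned}
\dot p&=-\gamma p-J, & \dot J&=2g_v^2(p-n)-\tfrac12\Lambda J,\\
\dot N&=J-\kappa N, & \dot m&=dN-(w+\kappa)m.
\end{aligned} \tag{14}$$

Initially $p=1$ and the other variables vanish. Denoting Laplace transforms in $t$ by hats, we find

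$$\hat p=\frac{1-\hat J}{s+\gamma},\qquad \hat N=\frac{\hat J}{s+\kappa},\qquad \hat m=\frac{d\,\hat N}{s+\kappa+w}. \tag{15}$$

Inserting these into $(s+\Lambda/2)\hat J=2g_v^2(\hat p-\hat N+\hat m)$ gives Eq. (10). The efficiency is $\beta=\xi\kappa\hat N(0)=\xi\hat J(0)$.

*Field correlations.* The kernel of $\varrho$ at times $t$ and $t+\tau$ is $\xi\kappa G(t,\tau)$, where $G=\langle a^\dagger(t+\tau)a(t)\rangle$. By the quantum regression theorem, we obtain $G$ by propagating $a\rho(t)$ for a time $\tau$. This operator retains the form

$$\frac{K}{ig_v}\,|v,0\rangle\langle e,0|+b\,|v,0\rangle\langle v,1|+(G-b)\,|g,0\rangle\langle g,1|,$$

and its coefficients obey

$$\begin{aligned}
\partial_\tau G&=K-\tfrac12\kappa G,\\
\partial_\tau b&=K+uG-(w+\tfrac12\kappa)b,\\
\partial_\tau K&=-g_v^2b-\tfrac12(\Lambda-\kappa)K.
\end{aligned} \tag{16}$$

At $\tau=0$, we have $G=N(t)$, $b=n(t)$ and $K=J(t)/2$. All these quantities are real.

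Let a bar denote the integral over $\tau\ge0$ with weight $e^{-\kappa\tau/2}$, and set $Y(t)=\kappa\bar G$. Equation (16) becomes

$$Y=N+\bar K,\qquad (w+\kappa)\bar b=n+\bar K+\frac{uY}\kappa,\qquad \Lambda\bar K=J-2g_v^2\bar b.$$

Eliminating $\bar K$ and $\bar b$ yields

$$Y=\frac{\Lambda N+J+hm}{\Lambda+h(1+u/\kappa)}. \tag{17}$$

By Eq. (15), the Laplace transform of this expression is Eq. (11). The overlap with $\phi$ is

$$\mathcal F=2\xi\kappa^2\int_0^\infty\!dt\int_0^\infty\!d\tau\,e^{-\kappa t-\kappa\tau/2}\,G=2\xi\kappa\hat Y(\kappa),$$

which completes Eq. (12).

*Indistinguishability.* We start from $\mathrm{tr}\,\varrho^2=2\xi^2\kappa^2\iint G^2\,d\tau\,dt$ and apply the Cauchy-Schwarz inequality twice. Testing against $e^{-\kappa\tau/2}$ gives $\int G^2d\tau\ge Y^2/\kappa$. Testing against $e^{-\kappa t}-e^{-kt}$ gives

$$\int_0^\infty Y^2dt\ge\frac{2\kappa k(k+\kappa)}{(k-\kappa)^2}\left[\hat Y(\kappa)-\hat Y(k)\right]^2.$$

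Dividing the resulting bound on $\mathrm{tr}\,\varrho^2$ by $\beta^2$ proves Eq. (13).

As a check, setting $d=u=\kappa_i=0$ recovers the two-level efficiency of Ref. [8].

### D. Limiting cases

*Ideal cavity.* Let $f=\kappa_i=0$ and $\kappa\to0$. Equation (12) gives $\mathcal F/\beta\to1$, so Eq. (2) implies $I\to1$, and

$$\beta I,\ \mathcal F\ \to\ \left[1+\frac\gamma d+\frac{\gamma(\Gamma+d)}{4Sg^2}\right]^{-1}. \tag{18}$$

The error caused by dephasing is now of order $\gamma\gamma^*/(Sg^2)$, whereas Eq. (4) imposes an error of order $\gamma^*/g$ on the 00ZPL when $\gamma\ll\gamma^*\lesssim g$.

In particular, fix $S$ and any ratio $x=\Gamma/g\ge8$, and take $d\le\Gamma$. The error in Eq. (18) is then at most $\gamma/d+x^2\gamma/(2S\Gamma)$, which vanishes with $\gamma/d$. **The vibronic source thus approaches $\beta I=1$ in a regime where no 00ZPL source of Sec. III can exceed $1/2$.**

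*Finite temperature and linewidth.* Define the loading rate $R=4g_v^2/\Lambda$. Bounding the two factors of Eq. (11) separately at $s=\kappa$ gives

$$\frac\xi{\mathcal F}\le\left[1+(\kappa+\gamma)\left(\frac{\Lambda+2\kappa}{4g_v^2}+\frac1d+\frac f{2\kappa}\right)\right]\left[1+f+\frac{2\kappa}d+\frac{fR}{2\kappa}\right]. \tag{19}$$

For the first bracket, we used $2\kappa+w\ge d$. For the second, we set $y=d/(w+2\kappa)$ and used

$$\frac{\Lambda+h+hu/\kappa}{\Lambda+2\kappa+hy}\le1+\frac{1-y}y+\frac{hu}{\kappa\Lambda}.$$

Near-ideal operation is therefore guaranteed when $\gamma,\kappa\ll\min(R,d)$ and $\kappa\gg\max(\kappa_i,fR)$.

*Intrinsic cavity loss.* For $f=0$ and $\Lambda,d\to\infty$ at fixed $R$, Eq. (12) reduces to $\mathcal F=\xi R/(R+\gamma+\kappa)$. Equation (13) with $k=R+\gamma>\kappa$ gives the same value as a lower bound on $\beta I$. Optimizing the outcoupling yields

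$$\max_\kappa\mathcal F=\frac{R}{\left(\sqrt{R+\gamma+\kappa_i}+\sqrt{\kappa_i}\right)^2}. \tag{20}$$

For $\gamma\ll R$, this exceeds the static-cavity value of Eq. (9) when $R>\kappa_i$. It exceeds $1/2$ when $R>8\kappa_i$.

## V. Performance of vibronic single-photon sources

We illustrate the results with dibenzoterrylene (DBT), taking $\gamma/2\pi=40$ MHz [3]. Its strongest low-frequency vibronic line lies at 290 cm$^{-1}$, for which Ref. [21] estimates $\sqrt S=0.31$. We use $S=0.1$. We also assume $d/2\pi=10$ GHz, close to the 10.9 GHz measured for the corresponding excited-state level [21].

Table I lists values obtained by direct substitution into Eqs. (4), (12) and (13). The three values of $f$ correspond to about 36, 60 and 79 K. The dephasing rates paired with them are illustrative rather than measured. The ratio $\gamma^*/\gamma=10^4$ in the last two rows is the benchmark used in Refs. [8,11].

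**Table I.** Vibronic source with $S=0.1$ and $d=250\gamma$, compared with the 00ZPL limit $B$ at the same vacuum field. All rates are in units of $\gamma$.

| $g$ | $\gamma^*$ | $f$ | $\kappa$ | $\kappa_i$ | $k$ | $\beta$ | $\mathcal F$ | $I\ge$ | $\beta I\ge$ | $B$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 500 | 500 | $10^{-5}$ | 1 | 0 | 88 | 0.989 | 0.977 | 0.98 | **0.97** | 0.84 |
| 500 | 4000 | $10^{-3}$ | 1 | 0 | 20 | 0.955 | 0.904 | 0.93 | **0.89** | 0.50 |
| 500 | 4000 | $10^{-3}$ | 5 | 1 | 20 | 0.764 | 0.624 | 0.81 | **0.62** | 0.50 |
| 1000 | $10^4$ | $5\times10^{-3}$ | 3 | 0 | 35 | 0.970 | 0.865 | 0.86 | **0.83** | 0.50 |
| 1000 | $10^4$ | $5\times10^{-3}$ | 8 | 1 | 35 | 0.849 | 0.681 | 0.78 | **0.67** | 0.50 |

In every row, a static cavity on the tenfold weaker vibronic line exceeds the 00ZPL limit. This remains true when the vibronic cavity is lossy, while the competing structure is allowed to be lossless, arbitrarily complex and actively switched.

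The funneling proposals of Refs. [8,11] predict $\beta I$ of a few percent or less. They assume different, and in important respects less demanding, resonators, so the last column provides the comparison at equal coupling.

## VI. Challenges and outlook

### A. Cavity requirements

The main obstacle is the need for a small mode volume and a high quality factor in the same resonator. The Purcell formula gives $g^2=3\omega\gamma_{\rm ZPL}/(16\pi^2\tilde V)$, where $\omega$ is the optical frequency, $\gamma_{\rm ZPL}$ is the radiative 00ZPL rate, and $\tilde V$ is the mode volume in cubic wavelengths in the host. With $\gamma_{\rm ZPL}=0.3\gamma$, the coupling $g=500\gamma$ requires $\tilde V\approx0.2$. The thermal decrease of the Debye-Waller factor [17] lowers this volume further. A loss $\kappa_i=\gamma$ corresponds to an intrinsic quality factor of about $10^7$.

No such cavity has been coupled to a molecule. In existing open microcavities, $g\approx20\gamma$ [4,22], which gives $R<\gamma$, and the 00ZPL remains the better choice. Since the cavity determines the photon frequency, its resonance must also be stable to well within $\kappa$.

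### B. Scope of the model

The results above are proved for the stated Markovian models. Equation (4) does not cover slow noise that can be refocused, repeated excitation, measurement-based feedback, several emitters or optical nonlinearities.

The vibronic model keeps one vibrational level and omits the phonon wings. It requires linewidths well below $\omega_v$, so we make no claim for DBT at room temperature. It also omits the far-detuned 00ZPL, whose leading effect is a constant cavity shift of about $g^2/\omega_v$. Residual absorption in the red tail of the molecular spectrum would act like an increased $f$. We expect detailed balance to keep it small, but we have not calculated it.

### C. Future directions

Two theoretical questions remain open. The first is the best *static* 00ZPL structure in the incoherent regime with negligible $\gamma$, whose value of $\beta I$ lies between $3-2\sqrt2$ and $1/2$. The second is whether a multimode structure can improve on the single vibronic cavity.

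The results also suggest a different target for molecular design. Present efforts aim at weak vibronic coupling, in order to maximize the 00ZPL branching ratio. Equations (18) and (19) instead favor one strong vibronic line of high frequency whose lower level relaxes quickly. Such a molecule would ease the cavity requirements in proportion to the strength of that line, and could supply indistinguishable photons at temperatures where its zero-phonon line no longer can.

## References

1. A. Kiraz *et al.*, Phys. Rev. Lett. **94**, 223602 (2005).
2. R. Lettow *et al.*, Phys. Rev. Lett. **104**, 123605 (2010).
3. A. Shkarin and S. Götzinger, "Organic molecules as single-photon sources," arXiv:2602.17428 (2026).
4. D. Wang *et al.*, Nat. Phys. **15**, 483 (2019).
5. S. Luo *et al.*, "100 million photons per second from a single organic molecule," arXiv:2609.29736 (2026).
6. T. Hebenstreit *et al.*, "Design of monolithic microcavities for enhancing organic quantum emitters," arXiv:2608.12081 (2026).
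7. A. Auffèves, J.-M. Gérard, and J.-P. Poizat, Phys. Rev. A **79**, 053838 (2009); A. Auffèves *et al.*, Phys. Rev. B **81**, 245419 (2010).
8. T. Grange *et al.*, Phys. Rev. Lett. **114**, 193601 (2015).
9. H. Choi, D. Zhu, Y. Yoon, and D. Englund, Phys. Rev. Lett. **122**, 183602 (2019).
10. A. Saxena *et al.*, ACS Photonics **6**, 3166 (2019).
11. A. Fasoulakis, R. C. Schofield, R. F. Oulton, and A. S. Clark, arXiv:2604.19666 (2026).
12. S. Wein, N. Lauk, R. Ghobadi, and C. Simon, Phys. Rev. B **97**, 205418 (2018).
13. A. D. Greentree, J. Salzman, S. Prawer, and L. C. L. Hollenberg, Phys. Rev. A **73**, 013818 (2006).
14. M. J. Fernée, H. Rubinsztein-Dunlop, and G. J. Milburn, Phys. Rev. A **75**, 043815 (2007).
15. S. L. Portalupi *et al.*, "Phonon-tuned bright single-photon source," arXiv:1412.6146 (2014).
16. Y. Chassagneux, A. Jeantet, T. Claude, and C. Voisin, Phys. Rev. B **97**, 205124 (2018); arXiv:1706.05204.
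17. C. Clear *et al.*, Phys. Rev. Lett. **124**, 153602 (2020).
18. A. V. Gorshkov *et al.*, Phys. Rev. Lett. **98**, 123601 (2007).
19. P. Rooney, A. M. Bloch, and C. Rangan, IEEE Trans. Autom. Control **63**, 672 (2018).
20. M. Lapert, Y. Zhang, M. Braun, S. J. Glaser, and D. Sugny, Phys. Rev. Lett. **104**, 083001 (2010).
21. J. Zirkelbach *et al.*, J. Chem. Phys. **156**, 104301 (2022).
22. A. Pscherer *et al.*, Phys. Rev. Lett. **127**, 133603 (2021).
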